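# SIR and SEIR dynamics with time-varying rates on sparse graphs: locality, sharp error bounds and the outbreak size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study SIR and SEIR epidemics with time-varying rates, started from a positive fraction of infected individuals. Cocomello and Ramanan described their large-population limit by a system of ODEs on locally tree-like graphs whose limiting degree distribution has a finite third moment. We prove a hydrodynamic limit along every locally convergent sequence of graphs, and show that the ODEs need only a finite mean. On the configuration model with degrees $d_1,\dots,d_n$, the error of the ODE approximation is at most of order $n^{-1}(n+\sum_v d_v^2)^{1/2}$. This order is exact for all sparse nondegenerate degree sequences, and for periodic rates it holds uniformly over all time. For general rates, uniformity in time is false: there are continuous rates, bounded above and below, for which the ODEs give the wrong outbreak size on random $3$-regular graphs.

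## 1. Introduction

**Models, Results and Proof Techniques.** In the SIR model on a graph, an infectious vertex infects each susceptible neighbor at rate $\beta_t$ and recovers at rate $\rho_t$. In the SEIR model, a newly infected vertex is first exposed, and becomes infectious at rate $\lambda_t$. The dependence on $t$ accounts for seasons and interventions.

Cocomello and Ramanan [8, Theorems 2.5 and 2.10] showed that the fractions of vertices in each state converge to the solution of a system of ODEs. They assume that the graphs converge locally to a unimodular Galton–Watson tree whose degree distribution has a finite third moment. We address three questions raised by this result.

1. *For which graphs is there a limit?* On bounded time intervals, there is one for every locally convergent sequence and all locally integrable rates (Theorem 2.1). The ODEs hold whenever the limit tree is defined, that is, under a finite mean (Theorem 2.3).
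2. *How large is the error?* Finite-$n$ error bounds are left open in [8, Section 3.3]. We find the exact order on the configuration model, including for heavy-tailed degrees (Theorem 2.4).
3. *Does the approximation last until the epidemic ends?* It does for asymptotically periodic rates (Theorem 3.1), with the same sharp error for eventually periodic rates (Theorem 3.2). In general it does not (Theorem 3.3). Thus the uniformity on $[0,\infty)$ stated in [8, Theorem 2.5], and the exchange of limits in [8, Theorem 3.1], need an additional hypothesis.

With time-varying rates, infecting a vertex earlier can prevent it from transmitting, so monotone couplings are unavailable. Instead, we dominate all influence from outside a ball by a second infection that never recovers. A chain of transmissions occupies disjoint time intervals, so the cost of restoring recoveries along it does not depend on its length. This gives a locality estimate that is uniform over all graphs.

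The error bounds come from writing the finite epidemic as a perturbation of the ODEs. The counterexample uses a sequence of small waves to amplify a fluctuation that occurs while only a bounded number of vertices can transmit.

**Discussion of Prior Work.** For constant rates on the configuration model, the limit equations are due to Volz [19], and were simplified by Miller [17]. They were justified in [9] and by Janson, Luczak and Windridge [13], who need only uniformly integrable degrees for the multigraph. Central limit theorems, which give the order $n^{-1/2}$, are known for time-homogeneous SIR epidemics with bounded degrees [3, 4] and for the SI process [15]. We know of no earlier bound of the correct order for arbitrary degrees, even with constant rates.

Alimohammadi, Borgs, van der Hofstad and Saberi [1] proved that time-homogeneous epidemics converge along locally convergent graph sequences; see [16] for dynamic graphs. The idea that initial infections shield a vertex from distant ones comes from their work. They use shortest paths for passage times drawn in advance, whereas here the success of a transmission depends on when it is attempted.

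Time-varying rates are covered by Ganguly and Ramanan [10] on finitely dissociable graphs. This class includes unimodular Galton–Watson trees with a finite second moment. The ODE description of [8] is extended to other processes in [7].

Several of our tools are adapted from elsewhere. The recursion on trees is message passing [14]. The exploration of the configuration model is that of [13], with thresholds in the spirit of Sellke [18]. The two-color comparison is related to disagreement percolation [5], and the periodic threshold in Lemma A.2 is the usual one [2].

**Organization of the Paper.** Sections 2 and 3 state the results on transient dynamics and on the outbreak size. They are proved in Section 4, using a locality property proved in Section 5 and two deterministic lemmas proved in Appendix A.

### 1.1. Notation

Graphs are locally finite and may have loops and multiple edges. The subgraph induced by the vertices within distance $r$ of $v$ is $B_r(v)$. Random graphs $G_n$ on $n$ vertices *converge locally* to a random rooted graph $(G,o)$ if, for every $r$ and every finite rooted graph $F$, the fraction of $v\in G_n$ with $B_r(v)\simeq F$ converges in probability to $\mathbb P(B_r(o)\simeq F)$.

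For a law $\theta$ on $\mathbb N_0$ with finite positive mean, set
$$g(z)=\sum_k\theta(k)z^k,\qquad h(z)=g'(z)/g'(1).$$
In the tree $\mathrm{UGW}(\theta)$, offspring numbers are independent, with generating function $g$ at the root and $h$ elsewhere.

For vectors, $|\cdot|$ is the $\ell^1$ norm and inequalities are coordinatewise. Constants $c,C>0$ may change from line to line. We write $O_1(\epsilon)$ for a process whose supremum norm, over the time range in question, has expectation at most $C\epsilon$.

## 2. Results on Transient Dynamics

### 2.1. The SIR and SEIR Models

Fix locally integrable rates $\beta,\lambda,\rho\ge0$ and an initial law $(s_0,e_0,i_0)$ with $s_0\in(0,1)$. For the SIR model, $e_0=0$ and $\lambda$ is absent. The process is built from the following independent ingredients.

- Each vertex is a *seed* with probability $1-s_0$. It also has a *type*, $E$ or $I$, with probabilities proportional to $e_0$ and $i_0$. Seeds start in their type, and other vertices start in $S$.
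- Each vertex has Poisson processes of *progression marks* and *recovery marks*, with rates $\lambda_t$ and $\rho_t$. They turn $E$ into $I$ and $I$ into $R$, respectively.
- Each directed edge has a Poisson process of *arrows* with rate $\beta_t$. An arrow from a vertex in $I$ to a vertex in $S$ *infects* the latter, moving it to $E$ (SEIR) or to $I$ (SIR).

Put
$$p_T=(1-s_0)\exp\Big(-\int_0^T\rho\Big).$$

**Theorem 2.1.** *On every graph $G$, these rules almost surely determine a unique process $X^G$. For all $v$, $r$ and $T<\infty$,*
$$\mathbb P\big(X^G_v(t)\ne X_v^{B_r(v)}(t)\text{ for some }t\le T\big)\le(1-p_T)^r.\tag{2.1}$$
*If $G_n$ converges locally to $(G,o)$, then for every state $b$ and every $T<\infty$,*
$$\sup_{t\le T}\Big|\frac1n\sum_{v\in G_n}\mathbf 1\{X^{G_n}_v(t)=b\}-\mathbb P(X^G_o(t)=b)\Big|\xrightarrow{p}0 .$$

### 2.2. Asymptotic Characterization of the Dynamics

We treat both models at once. For the SEIR model, vectors are indexed by $(E,I)$, and
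$$A_t=\begin{pmatrix}-\lambda_t&0\\ \lambda_t&-\beta_t-\rho_t\end{pmatrix},\qquad u=\binom10,\qquad \iota=\binom01,\qquad \varphi_0=\binom{e_0}{i_0}.$$
For the SIR model, $A_t=-\beta_t-\rho_t$, $u=\iota=1$ and $\varphi_0=i_0$. We write $\varphi_I=\iota\cdot\varphi$, and let $A^0_t$ be $A_t$ with $\beta_t$ replaced by $0$. Consider the system
$$x(t)=1-\int_0^t\beta\varphi_I,\qquad \varphi(t)=\varphi_0+s_0\big(1-h(x(t))\big)u+\int_0^tA\varphi .\tag{2.2}$$

**Proposition 2.2.** *If $\theta$ has finite positive mean, then (2.2) has a unique continuous solution with $x\in[0,1]$ and $\varphi\ge0$.*

Define $s$ and $y$ by
$$s(t)=s_0g(x(t)),\qquad y(t)=\varphi_0+(s_0-s(t))u+\int_0^tA^0y .\tag{2.3}$$
The substitution $F_I=-\log x$, $f_S=s_0h(x)/x$, $f_I=\varphi_I/x$ turns (2.2) into the SIR equations of [8]. Adding the variable $\varphi_E/x$ gives their SEIR equations.

For a finite graph $G$, let $s^G(t)$ be the fraction of susceptible vertices. Let $y^G(t)$ be the vector of exposed and infectious fractions (only the latter for SIR). For $T\le\infty$, set
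$$\mathcal E_T(G,\theta)=\sup_{t\le T}\big(|s^G(t)-s(t)|+|y^G(t)-y(t)|\big).$$

**Theorem 2.3.** *Suppose that $\theta$ has finite positive mean and that $G_n$ converges locally to $\mathrm{UGW}(\theta)$. Then $\mathcal E_T(G_n,\theta)\to0$ in probability for every $T<\infty$.*

This covers sparse Erdős–Rényi graphs. It also covers configuration multigraphs and uniform simple graphs with given degrees, provided that the degree distribution and its mean converge to those of $\theta$ [11, Chapters 2 and 4].

### 2.3. Sharp Error Bounds

All remaining theorems use the following assumption.

**Assumption 1.** On every bounded interval, the rates are bounded above and bounded away from zero.

The *configuration model* with degrees $d_1,\dots,d_n$ is obtained by matching $m=\sum_vd_v>0$ half-edges uniformly at random. We write $\theta_G$ for its empirical degree distribution.

**Theorem 2.4.** *Let $i_0>0$ and $0<T<\infty$, and let $G$ be a configuration model.*

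*(i) There is a constant $C$, depending only on $T$, the rates and the initial law, such that for every degree sequence and every $\theta$ with finite positive mean,*
$$\mathbb E\,\mathcal E_T(G,\theta)\le C\left(\frac{\sqrt{n+\sum_vd_v^2}}{n}+\delta\right),\qquad \delta:=\sum_kk\,|\theta_G(k)-\theta(k)| .\tag{2.4}$$

*(ii) Suppose that $\theta=\theta_G$, that $m\le Kn$, and that at least $n/K$ vertices have positive degree. There is $c>0$, depending in addition only on $K$, such that*
$$\mathbb E\sup_{t\le T}|s^G(t)-s(t)|\ge c\,\frac{\sqrt{n+\sum_vd_v^2}}{n}.$$

For example, if $d_v\asymp(n/v)^{1/(\tau-1)}$ with $2<\tau<3$, the error has order $n^{-(\tau-2)/(\tau-1)}$.

**Corollary 2.5.** *Let $i_0>0$ and $T<\infty$. The sequence $\sqrt n\,\mathcal E_T(G_n,\theta)$ is tight in each of the following cases:*

- *$G_n$ is a uniform simple graph with given degrees, $\sum_vd_v\asymp\sum_vd_v^2\asymp n$, and $\theta=\theta_{G_n}$;*
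- *$G_n=\mathrm{ER}(n,c/n)$ and $\theta$ is Poisson with mean $c$.*

## 3. Results on Outbreak Size

The outbreak size on $G$ is $1-s^G(\infty)$. The ODEs predict the value $1-s(\infty)=1-s_0g(x(\infty))$.

### 3.1. Convergence Uniformly in Time

Call the rates *asymptotically periodic* if they differ by $o(1)$, as $t\to\infty$, from periodic rates that have a common period and satisfy Assumption 1. Call them *eventually periodic* if the differences vanish after some time. Constant rates are included.

**Theorem 3.1.** *Suppose that one of the following holds:*

*(a) the rates are asymptotically periodic;*

*(b) $\rho_t/\beta_t$ has a limit in $(0,\infty)$, $\int_0^\infty\rho=\infty$, and, for SEIR, $\int_0^\infty\lambda=\infty$.*

*Then Theorem 2.3 holds with $T=\infty$. In particular, $s^{G_n}(\infty)\to s(\infty)$ in probability.*

**Theorem 3.2.** *If the rates are eventually periodic, then Theorem 2.4 and Corollary 2.5 hold with $T=\infty$.*

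### 3.2. Failure for General Rates

**Theorem 3.3.** *Consider the SIR model with $\beta\equiv1$ and $s_0=0.99$ on the uniform simple $3$-regular graph $G_n$. There is a continuous function $\rho:[0,\infty)\to[1/2,5/4]$ such that*
$$\limsup_{n\to\infty}\mathbb P\Big(s^{G_n}(\infty)\le s(\infty)-\tfrac1{20}\Big)>0 .$$

This example satisfies Assumptions 1 and 2 of [8]. It does not affect convergence at each fixed time, which is what the proof of [8, Theorem 2.5] addresses.

**Remark 3.4.** We do not know whether Theorem 3.1(a) extends to arbitrary local limits. Our error bounds do not cover the SEIR model with $i_0=0$, or uniform simple graphs with unbounded second moment. Theorems 2.3 and 3.1 do apply in both cases.

## 4. Proofs of Main Results

Let $U(t,t')$ be the propagator of $\dot z=A_tz$, and put
$$A_t[\mu]=A_t+\mu\beta_t\,u\iota^{\top},\qquad\mu\ge0 .$$
These matrices have nonnegative off-diagonal entries. Their propagators are therefore nonnegative and nondecreasing in $\mu$, also when $\mu$ depends on time. Under Assumption 1, (2.2) gives
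$$\dot\varphi=A_t[\mu(t)]\varphi\quad\text{for a.e. }t>0,\qquad \mu(t):=s_0h'(x(t)),$$
and $\mu(\cdot)$ is nonincreasing.

### 4.1. Preliminary Results

An *open evolution* of $B_r(v)$ follows the rules of Section 2.1, except that susceptible vertices at distance exactly $r$ from $v$ may also become infected at arbitrary positive times. The following locality property is proved in Section 5.

**Proposition 4.1.** *With probability at least $1-(1-p_T)^r$, all open evolutions of $B_r(v)$ give $v$ the same trajectory on $[0,T]$.*

Next, we construct the configuration model together with the epidemic. Give the half-edges i.i.d. uniform labels in $(0,1)$. Each free half-edge of an infectious vertex fires at rate $\beta_t$, and is then paired with the other free half-edge of largest label. The owner of that partner is infected if it is susceptible. Half-edges that are free at the end are matched uniformly.

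Let $L_t$ be the label of the latest partner, with $L_0=1$. Given the history of the epidemic and of $L$, the free labels are i.i.d. uniform on $(0,L_t)$. Each partner is therefore uniform, and the construction has the required law.

Let $H_t$ be the number of free half-edges, and set $\Theta_t=\sqrt{H_t/m}$. Let $\Phi_t$ be the vector of the numbers of free exposed and infectious half-edges, divided by $m\Theta_t$. Define $\Phi^S_t$ likewise for susceptible half-edges. Fix $a\in(0,1)$ and put
$$\zeta=\inf\{t:\Theta_t\le a\},\qquad \varepsilon=\frac{(\sum_vd_v^2)^{1/2}+n\delta}{m},\qquad \varepsilon_0=\frac{m^{1/2}+n\delta}{m}\le\varepsilon .$$
We write $g_G,h_G$ for the generating functions associated with $\theta_G$.

**Lemma 4.2.** *On $[0,\infty)$,*
$$s^G=s_0g_G(L)+O_1(n^{-1/2}).\tag{4.1}$$
*If $m\ge m_0(a)$, then on $[0,\zeta]$,*
$$L=\Theta+O_1(m^{-1/2}),\qquad\Theta_t=1-\int_0^t\beta\Phi_I+O_1(m^{-1/2}),\tag{4.2}$$
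$$\Phi_t=\Phi_0+(\Phi_0^S-\Phi^S_t)u+\int_0^tA\Phi+N_t+O_1(1/m),\tag{4.3}$$
$$d\Phi=\big(A_t[M_t]\Phi-\beta\Phi_I\,\xi\big)\,dt+dN',\tag{4.4}$$
$$\Phi_0=\varphi_0+O_1(\varepsilon),\qquad\Phi^S=s_0h(L)+O_1(\varepsilon).\tag{4.5}$$
*Here $M\ge0$ and $0\le\xi\le C/m$. The processes $N$ and $N'$ are martingales with the same jumps as $\Phi+\Phi^Su$ and $\Phi$, respectively. For $b<1$, at the times $t\le\zeta$ with $L_t\le b$,*
$$\Phi^S=s_0h(L)+O_1(\varepsilon_0),\qquad M=s_0h'(L)+O_1(\varepsilon_0).\tag{4.6}$$
*All constants depend only on $a$ and $b$. If all degrees equal $3$ and $\theta=\theta_G$, one may take $b=1$.*

*Proof.* There are at most $m/2$ pairings, and $H\asymp m$ up to time $\zeta$. At a pairing, $L$ is multiplied by the maximum of $H-1$ independent uniform variables, and $\Theta$ is multiplied by $\sqrt{1-2/H}$. The increment of $\log L-\log\Theta$ thus has conditional mean and variance $O(m^{-2})$. Moreover, $\Theta$ jumps by $-(mH)^{-1/2}+O(m^{-2})$ at rate $\beta\Phi_I\sqrt{mH}$. Doob's inequality gives (4.2).

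At a pairing, the firing half-edge is removed, and each other free half-edge stays free with probability $1-1/(H-1)$. Together with the change of normalization, this multiplies the expected contribution of each other half-edge by
$$\Big(1-\frac1{H-1}\Big)\sqrt{\frac H{H-2}}=\sqrt{1-(H-1)^{-2}}\in[1-Cm^{-2},1].$$
Removing the firing half-edge produces the drift $-\beta\Phi_I\iota$, while progression and recovery produce $A^0\Phi$. This proves (4.3).

A susceptible vertex $v$ is hit with probability $d_v/(H-1)$, and then contributes $d_v-1$ half-edges in the direction $u$. This proves (4.4), with
$$M=\frac{\sqrt{H/(H-2)}}{H-1}\sum_{v\text{ susceptible}}d_v(d_v-1).$$

Let $V_v=1$ if $v$ is a seed. Otherwise, let $V_v$ be its largest label, or $0$ if $d_v=0$. Then $v$ is susceptible at time $t$ exactly when $V_v<L_t$. The $V_v$ are independent, with $\mathbb P(V_v<z)=s_0z^{d_v}$ for $0<z\le1$. For deterministic weights $c_v$ and $b\le1$,
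$$\mathbb E\sup_{0<z\le b}\Big|\sum_vc_v\big(\mathbf 1\{V_v<z\}-s_0z^{d_v}\big)\Big|\le4\Big(\sum_vc_v^2b^{d_v}\Big)^{1/2}.$$
To see this, symmetrize with random signs, order the $V_v$, and apply Doob's inequality to the signed partial sums.

Apply this bound with $c_v=1/n$, with $c_v=d_v/m$, and with $c_v=d_v(d_v-1)/m$. The respective centering terms are $s_0g_G(z)$, $s_0zh_G(z)$ and $s_0z^2h_G'(z)$. For $b<1$ we have $\sum_vd_v^4b^{d_v}\le Cm$. The coefficient sequences of $h_G$ and $h$ are at $\ell^1$ distance at most $2n\delta/m$. With (4.2) and the independence of the initial states, these facts give (4.1), (4.5) and (4.6). ∎

### 4.2. Proofs of Transient Results

*Proof of Theorem 2.1.* Exhaust $G$ by finite induced subgraphs. The process on any of them that contains $B_r(v)$ restricts to an open evolution of $B_r(v)$. So does any process on $G$ that obeys the rules. By Proposition 4.1, the finite-volume trajectories almost surely stabilize on bounded intervals. Their limit obeys the rules, is the only process that does, and satisfies (2.1).

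Fix $t$. Replacing each $X_v^{G_n}(t)$ by $X_v^{B_r(v)}(t)$ changes the empirical fraction by at most $(1-p_t)^r$ in $L^1$. Given $G_n$, the modified fraction has variance at most $n^{-2}\sum_v|B_{2r}(v)|$. By local convergence, this variance tends to $0$ and the conditional mean tends to $\mathbb P(X_o^{B_r(o)}(t)=b)$, both in probability. Letting $r\to\infty$ gives convergence at time $t$.

The fractions in $\{S\}$, $\{S,E\}$ and $\{S,E,I\}$ are monotone in time and have continuous limits. Hence the convergence is uniform on $[0,T]$. ∎

Ball sizes are tight, so the same argument applies to averages of any bounded function of $B_K(v)$ and its states at a fixed time.

*Proof of Proposition 2.2 and Theorem 2.3.* Let $\mathcal C$ be the set of continuous nonincreasing functions $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$. For $\psi\in\mathcal C$, solve the second equation of (2.2) with $\psi$ in place of $x$, and set $\Gamma\psi(t)=1-\int_0^t\beta\varphi_I$.

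The *transmission time* of a vertex along an edge is the time of the first outgoing arrow on that edge while the vertex is infectious, or $\infty$ if there is none. Consider a vertex which, if it is not a seed, is infected at an independent time with survival function $h(\psi)$. By the forward equation, its transmission time has survival function $\Gamma\psi$. In particular, $\Gamma$ maps $\mathcal C$ into itself.

Take a Galton–Watson tree with generating function $h$, cut at depth $r$. Infect the non-seeds at depth $r$ at independent times with survival function $h(\psi)$. While a vertex is susceptible, the subtrees of its children evolve as if it were absent. By induction, the transmission time of the root along an extra edge has survival function $\Gamma^{r+1}\psi$. Proposition 4.1 gives
$$\sup_{[0,T]}|\Gamma^{r+1}\psi-\Gamma^{r+1}\tilde\psi|\le(1-p_T)^r\qquad(\psi,\tilde\psi\in\mathcal C).$$
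The iterates are thus Cauchy for locally uniform convergence, for which $\Gamma$ is continuous. Their limit $x$ is the unique fixed point of $\Gamma$. This proves Proposition 2.2.

Now cut $\mathrm{UGW}(\theta)$ at depth $r\ge1$ and use the boundary condition $\psi=x$. The root is susceptible at time $t$ with probability $s_0g(x(t))$. By the forward equation, its other state probabilities are given by $y(t)$. Let $r\to\infty$, using Proposition 4.1, and apply Theorem 2.1. ∎

*Proof of Theorem 2.4(i).* The process $y^G$ satisfies
$$y^G(t)=y^G(0)+(s^G(0)-s^G(t))u+\int_0^tA^0y^G+O_1(n^{-1/2}),$$
because the error is a martingale with at most $2n$ jumps of size $O(1/n)$.

A scalar equation $z=f-\int_0^\cdot\gamma z$ with $\gamma\ge0$ implies $\sup|z|\le2\sup|f|$, by variation of constants. Apply this to the $E$ equation for $y^G-y$, and then to the sum of its equations. Use also (4.1), $g_G'\le m/n$ and $|g_G-g|\le\delta$. For every $T\le\infty$ we obtain, with absolute constants,
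$$\mathcal E_T(G,\theta)\le C\,\frac mn\sup_{t\le T}|L_t-x(t)|+O_1(n^{-1/2}+\delta).\tag{4.7}$$
It remains to show that $\mathbb E\sup_{t\le T}|L_t-x(t)|\le C\varepsilon$. This is trivial for bounded $m$, since $\varepsilon\ge m^{-1/2}$.

Summing the coordinates in (2.2) gives $x=s_0h(x)+|\varphi|+\int_0^\cdot\rho\varphi_I$. Also, $\varphi_I(t)\ge i_0e^{-\int_0^t(\beta+\rho)}$. Hence
$$x(\infty)\ge 2a:=i_0\int_0^1\rho_t\,e^{-\int_0^t(\beta+\rho)}\,dt .\tag{4.8}$$
Use this $a$ in Lemma 4.2. Let $\eta$ be the sum of the suprema of the $O_1$ terms in (4.2), (4.3) and (4.5), so that $\mathbb E\eta\le C\varepsilon$.

On $[0,T\wedge\zeta]$, the pair $(L,\Phi)$ solves (2.2) up to an error $C\eta$. Lemma A.1 gives $|L-x|\le C\eta$ there. If $\zeta\le T$, then $a\le x(\zeta)-\Theta_\zeta\le C\eta$. In that case $|L-x|\le1\le C\eta$ on all of $[0,T]$ as well. ∎

*Proof of Theorem 2.4(ii).* Let $\mathfrak e=\mathbb E\sup_{t\le T}|s^G-s|$. The binomial fluctuation at time $0$ gives $\mathfrak e\ge cn^{-1/2}$. Since $m\asymp n$, it suffices to prove $\mathfrak e\ge c\varepsilon$. As $\varepsilon\le1$, we may assume that $\mathfrak e$ is small, and hence that $m$ is large.

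At least $n/(2K)$ vertices have degree in $[1,2K^2]$, so $g'\ge c$ on $[a,1]$. By (4.1), (4.2) and (4.8),
$$L-x=O_1(\mathfrak e)\ \text{ on }[0,T],\qquad\mathbb P(\zeta\le T)\le C\mathfrak e .$$
Take $b=(1+x(T/2))/2\le1-c$. On $[T/2,T\wedge\zeta]$ we have $\Phi^S=s_0h(x)+O_1(\mathfrak e)$. This follows from (4.6) when $L\le b$, and from $|L-x|\ge c$ otherwise.

Put $\Psi=\Phi-\varphi$. By (4.3) and variation of constants, on the same interval,
$$\Psi_t=U(t,T/2)\Psi_{T/2}+\int_{T/2}^tU(t,t')\,dN_{t'}+O_1(\mathfrak e).$$
Stop all processes at $\zeta$, and define
$$k(t')=\int_{t'}^T\beta_tU(t,t')^\top\iota\,dt,\qquad Z=k(T/2)\cdot\Psi_{T/2},\qquad J=\int_{T/2}^Tk\cdot dN .$$
On $\{\zeta>T\}$, the integral $\int_{T/2}^T\beta\Psi_I$ equals $Z+J+O_1(\mathfrak e)$. By (4.2), it is also $O_1(\mathfrak e)$. Both $Z$ and $J$ are bounded by constants, because $N$ is bounded on $[0,T]$ and $k$ has bounded variation. Hence $\mathbb E|Z+J|\le C\mathfrak e$. Since $Z$ is the conditional expectation of $Z+J$ at time $T/2$, it follows that $\mathbb E|J|\le C\mathfrak e$.

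The jumps of $N$ are $O(1/m)$ at pairings, and $O(d_v/m)$ at the progression or recovery of $v$. Its quadratic variation is therefore at most $C\varepsilon^2$. The Burkholder–Davis–Gundy inequality gives $\mathbb EJ^4\le C\varepsilon^4$.

With probability at least $c$, a given vertex $v$ is initially infectious and recovers in $(T/2,3T/4]$. Given its recovery time, each of its half-edges is paired at rate at most $2\beta_t$. So with probability at least $c$, it recovers in that interval with at least $cd_v$ free half-edges. This remains true if we require $\zeta>T$, because $\mathfrak e$ is small.

Such a recovery contributes a jump of size at least $cd_v/m$ to $J$. Thus $\mathbb EJ^2\ge c\varepsilon^2$. By Hölder's inequality,
$$\mathbb E|J|\ge(\mathbb EJ^2)^{3/2}(\mathbb EJ^4)^{-1/2}\ge c\varepsilon .\qquad∎$$

*Proof of Corollary 2.5.* Conditioned on being simple, the configuration model is uniform. The probability of being simple is bounded away from zero when $m\to\infty$ and $\sum_vd_v^2=O(m)$ [12]. This gives the first case.

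The graph $\mathrm{ER}(n,c/n)$ is uniform given its degrees, and $\sum_vd_v\asymp\sum_vd_v^2\asymp n$ with probability tending to one. The Efron–Stein inequality gives $\operatorname{Var}\theta_{G_n}(k)\le C2^{-k}/n$. The binomial–Poisson bias contributes $O(1/n)$ to $\delta$. Hence $\mathbb E\delta=O(n^{-1/2})$, which gives the second case. ∎

### 4.3. Proofs related to the Outbreak Size

*Proof of Theorem 3.1.* Let $\sigma$ be the transmission time of a vertex infected at time $t'$. For a bounded function $w$, with $w(\infty):=0$, set
$$\mathcal Kw(t')=\mathbb E\,w(\sigma)=\int_{t'}^\infty w(t)\,\beta_t\,\iota\cdot U(t,t')u\,dt .$$

*Step 1: there are $q\in(0,1)$ and $w:[0,\infty)\to[w_*,1]$, with $w_*>0$, such that $\mathcal Kw(t)/w(t)\to q$.*

In case (b), take $w\equiv1$ and $q=\lim\beta_t/(\beta_t+\rho_t)$.

For periodic rates, take $\mathbf w$ and $\mu_c$ from Lemma A.2. Put $w=u\cdot\mathbf w$, normalized to have maximum $1$. Then
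$$\frac{d}{dt}\big(\mathbf w(t)\cdot U(t,t')u\big)=-\mu_c\,w(t)\,\beta_t\,\iota\cdot U(t,t')u .$$
Integrating gives $\mathcal Kw=qw$ with $q=1/\mu_c$. At a maximum point of $w$, this yields $q\le\mathbb P(\sigma<\infty)<1$.

For asymptotically periodic rates, couple the clocks of one vertex with their periodic counterparts. They disagree before recovery with probability $o(1)$ as $t'\to\infty$. So the same $w$ and $q$ work.

*Step 2: $q\,\mu(\infty)\le1$.*

Fix $q_-<q$, and take $T>0$ such that $\mathcal Kw\ge q_-w$ on $[T,\infty)$. For $t\ge T$,
$$\varphi(t)\ge\mu(\infty)\int_T^tU(t,t')u\,\beta_{t'}\varphi_I(t')\,dt' .$$
The number $I_w=\int_T^\infty w\beta\varphi_I\in(0,1]$ therefore satisfies $I_w\ge\mu(\infty)q_-I_w$. Let $q_-\uparrow q$.

*Step 3: comparison with percolation.*

Fix $K\ge1$ and $q_+\in(q,1)$. Take $T$ such that $\mathcal Kw\le q_+w$ on $[T,\infty)$, and condition on the history of $G_n$ up to time $T$. Suppose that $v$ is susceptible, and that $B_K(v)$ is a tree with no exposed or infectious vertex. Let $\mathcal T$ be the susceptible component of $v$ in this tree, rooted at $v$. We claim that
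$$\mathbb P(v\text{ is ever infected})\le w_*^{-1}\,\mathbb P\big(\text{bond percolation with parameter }q_+\text{ on }\mathcal T\text{ joins }v\text{ to depth }K\big).\tag{4.9}$$

Reveal the future marks and outgoing arrows of each vertex at the moment it is infected, or at time $T$ if it was infected earlier. The next infection is always determined by what has been revealed.

Call $z\in\mathcal T$ *reached* if it is infected and either lies at depth $K$ or was infected by a reached child. Tracing infectors backwards shows that $v$ is reached if it is infected. For $z\neq v$, let $\sigma_z$ be its transmission time towards its parent. Define, recursively from the leaves,
$$\mathsf a_z=\begin{cases}1,&z\text{ at depth }K,\\ 1-\prod_{z'\text{ child of }z}(1-\mathsf b_{z'}),&\text{otherwise},\end{cases}\qquad \mathsf b_z=\begin{cases}q_+\mathsf a_z,&z\text{ susceptible},\\ w(\sigma_z),&z\text{ reached},\\ 0,&\text{otherwise}.\end{cases}$$

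When $z$ is reached at time $t$, we have $\mathsf a_z\ge w(t)$. For $z\ne v$, the new value of $\mathsf b_z$ thus has conditional mean $\mathcal Kw(t)\le q_+\mathsf a_z$, and $q_+\mathsf a_z$ is its old value. If $z$ is infected without being reached, $\mathsf b_z$ drops to $0$.

Since $\mathsf a_v$ is affine and nondecreasing in $\mathsf b_z$, it is a supermartingale along successive infections. It starts at the percolation probability in (4.9), and is at least $w_*$ when $v$ is infected. This proves (4.9).

*Step 4: conclusion.*

On $\mathrm{UGW}(\theta)$, consider the event that the root is joined to depth $K$ by an open path of vertices that are susceptible at time $T$. Its probability is
$$s_0\big[g(\bar x)-g(\bar x-q_+\pi_{K-1})\big],\qquad\bar x=x(T),\tag{4.10}$$
where
$$\pi_0=s_0h(\bar x),\qquad\pi_{j+1}=s_0\big[h(\bar x)-h(\bar x-q_+\pi_j)\big].$$
Indeed, each vertex on the path must be a non-seed to which no child has transmitted, and some child must continue the path. The formula is exact on the cut trees used to prove Theorem 2.3, and passes to the limit by Proposition 4.1.

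Every vertex is eventually in state $S$ or $R$. So the probability that $B_K(o)$ contains an exposed or infectious vertex at time $T$ tends to $0$. By (4.9) and local convergence,
$$\limsup_{T\to\infty}\limsup_{n\to\infty}\mathbb E\big[s^{G_n}(T)-s^{G_n}(\infty)\big]\tag{4.11}$$
is at most $w_*^{-1}$ times (4.10), evaluated at $\bar x=x(\infty)$.

Let $q_+\downarrow q$ and then $K\to\infty$. The numbers $\pi_j$ decrease to a fixed point of $f(\pi)=s_0[h(\bar x)-h(\bar x-q\pi)]$. By Step 2, $f'(0)\le1$. Either $f$ is strictly concave, or $h$ is affine and $f'\le s_0q<1$. In both cases the only fixed point is $0$, so (4.11) vanishes.

Finally, for $t\ge T$ we have $|y^{G_n}(t)|\le|y^{G_n}(T)|+s^{G_n}(T)-s^{G_n}(\infty)$. Since $y(T)\to0$ as $T\to\infty$, Theorem 2.3 completes the proof. ∎

*Proof of Theorem 3.2.* The lower bound follows from the case $T=1$, and the corollary follows from the upper bound as before. By (4.7), it suffices to show that $\mathbb E\sup_{t\ge0}|L_t-x(t)|\le C\varepsilon$ for large $m$. No constant below depends on $\theta$ or on the degrees.

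*Step 1: the limit becomes strictly subcritical.*

Apply Lemma A.2 to the periodic rates. Let $z^\mu$ solve $\dot z=A_t[\mu]z$ with $z(0)=\varphi_0$. For $\mu=\mu_c$, the product $\mathbf w\cdot z^{\mu}$ is eventually a positive constant. Since $z^\mu_I(t+1)\ge c|z^\mu(t)|$, it follows that $\int_0^\infty\beta z_I^{\mu_c}=\infty$.

Hence there are $T_1<\infty$ and $\mu_1<\mu_2<\mu_c$ with $\int_0^{T_1}\beta z_I^{\mu_1}>1$. We must have $\mu(T_1)<\mu_1$. Otherwise $\varphi\ge z^{\mu_1}$ on $[0,T_1]$, which would give $x(T_1)<0$.

Put $b=x(T_1)\le1-c$ and $T=T_1+1$, so that $x(T)\le b-c$. Enlarge $\eta$ by adding $1/m$ and the suprema of the errors in (4.6). On $\{\zeta>T,\ L_T\le b\}$, let
$$\zeta'=\zeta\wedge\inf\{t\ge T:M_t>\mu_2\},$$
and let $\zeta'=T$ elsewhere. If $\eta$ is below a small constant, the proof of Theorem 2.4(i) and (4.6) give $\zeta'=\zeta>T$.

*Step 2: the noise after time $T$ is summable.*

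Let $U_2$ be the propagator of $A_t[\mu_2]$. By (4.4), $t'\mapsto U_2(t,t')\Phi_{t'}\mathbf 1\{t'<\zeta'\}$ is a supermartingale on $[T,t]$. With $\mathcal F_T$ denoting the history up to time $T$, Lemma A.2 gives
$$\mathbb E\big[\,|\Phi_t|\,\mathbf 1\{t<\zeta'\}\mid\mathcal F_T\big]\le Ce^{-c(t-T)}.$$

The probability that $\zeta'>T$ and $v$ is susceptible at time $T$ is at most $b^{d_v}$. After that, $v$ is infected at rate at most $Cd_v\Phi_I$. The time from infection to recovery has a bounded conditional second moment. If $\tau_v$ is the recovery time of $v$, and seeds count as infected at time $0$, then
$$\mathbb E\big[(1+\tau_v)^2;\ v\text{ is infected by time }\zeta'\big]\le C+Cd_vb^{d_v}\le C .$$

A jump of $N'$ has size $O(d_v/m)$ if a vertex $v$ changes state. Any other jump has size $O(1/m)$ and can be charged to the firing vertex $v$, which fires at most $d_v$ times. Consequently,
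$$\mathbb E\sum_{T<t\le\zeta'}(1+t)^2|\Delta N'_t|^2\le C\varepsilon^2 .$$
Let $\omega_j$ be the oscillation on $[T+j,T+j+1]$ of $N'$ stopped at $\zeta'$. The inequalities of Doob and Cauchy–Schwarz give $\mathbb E\sum_{j\ge0}\omega_j\le C\varepsilon$. Add this sum to $\eta$.

*Step 3: stability.*

Assume that $\eta$ is small, since otherwise $|L-x|\le1\le C\eta$. On $[T,\zeta]$, the difference $\Psi=\Phi-\varphi$ satisfies
$$d\Psi=\big(A_t[M_t]\Psi+(M_t-\mu(t))\beta\varphi_I\,u-\beta\Phi_I\xi\big)\,dt+dN' .$$
The propagator of $A_t[M_t]$ is at most $U_2$, so it decays exponentially. Apply variation of constants pathwise, integrating the $dN'$ term by parts on each unit interval. Integrating the resulting bound in time gives
$$\int_T^t|\Psi|\le C\Big(|\Psi_T|+\int_T^t|M-\mu|\,\beta\varphi_I+\frac1m\int_T^t\beta\Phi_I+\sum_j\omega_j\Big).$$

Since $h'$ and $h''$ are bounded on $[0,b]$, Lemma A.1 gives $|\Psi_T|\le C\eta$, and (4.6) gives $|M-\mu|\le\eta+C|L-x|$. Using (4.2), we conclude that
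$$|L_t-x(t)|\le C\eta+C\int_T^t\beta\varphi_I\,|L-x| .$$
As $\int_0^\infty\beta\varphi_I\le1$, Gronwall's inequality gives $|L-x|\le C\eta$ up to time $\zeta$. By (4.8), this forces $\zeta=\infty$. ∎

*Proof of Theorem 3.3.* Here $h(x)=x^2$, and (2.2) reads
$$\dot x=-\varphi,\qquad\dot\varphi=(2s_0x-1-\rho)\varphi .$$
We choose $\varphi=e^\psi$ first, with $\varphi(0)=0.01$, and then define $\rho=2s_0x-1-\dot\psi$.

*Step 1: construction.*

A *ramp* is an interval of length at least $2$ on which $\psi$ is monotone and $C^1$, with $|\dot\psi|\le1/4$. We also require that $\dot\psi=0$ at its ends, and that $|\dot\psi|=1/4$ at distance more than $1$ from its ends. The integral of $\varphi$ over a ramp is at most five times its maximum there, and the same holds for $1/\varphi$.

Fix a large constant $\kappa\ge100$ and sufficiently small $\gamma_1,\gamma_2,\ldots>0$ with $\sum_k\gamma_k\le1/800$. Stage $k$ begins at the time $t_0$ at which the previous stage ended. It has parameters $\gamma=\gamma_k$, a large length $\ell=\ell(\gamma)$, and a much larger even integer $n=n_k$. It consists of four ramps, on which $\varphi$

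- falls to $\kappa/n$, at time $t_1$;
- rises to $\gamma$, at time $t_2=O(\log n)$;
- falls until time $t_3=t_2+\ell$;
- rises back to $\gamma$, at time $t_4=t_3+\ell$.

Then $\int_0^\infty\varphi\le0.05+20\sum_k\gamma_k\le0.075$. Hence $x\ge0.925$, and $\rho$ is continuous with values in $[1/2,5/4]$. Also, $x(t_2)\le x(\infty)+1/40$.

We analyze one stage on the $3$-regular configuration model with $n\to\infty$, keeping $t_0$, $\gamma$ and $\ell$ fixed. Apply Lemma 4.2 with $a=1/2$; its constants do not depend on the rates. Up to time $\zeta$, set
$$D=\Theta-x,\qquad W=\Phi/\varphi,\qquad\Lambda_t=\int_0^t(M-\xi-2s_0x),\qquad Y=e^{-\Lambda}W .$$
The process $\Phi$ makes jumps of size $O(1/n)$ at rate $O(n\Phi)$. So by (4.4), $Y$ is a martingale with
$$d\langle Y\rangle\le\frac{Ce^{-\Lambda}Y}{n\varphi}\,dt .\tag{4.12}$$
With probability $1-o(1)$, we have $|Y_0-1|\le n^{-1/3}$ and, on $[0,\zeta]$,
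$$\Big|D_t-\int_0^t\varphi(1-W)\Big|\le n^{-1/3},\qquad|\dot\Lambda-2s_0D|\le n^{-1/3}.\tag{4.13}$$

*Step 2: control up to time $t_2$.*

Let $\chi=\zeta\wedge\inf\{t:|\Lambda_t|\ge1/10\text{ or }Y_t\ge2\}$. Let $t_*=t_0+\alpha\log n$, where $\alpha>0$ is a small absolute constant.

By (4.12) and Doob's inequality, $|Y-1|\le2n^{-1/3}$ on $[0,t_*\wedge\chi]$ with probability $1-o(1)$. Before time $\chi$ we have $|1-W|\le C(|\Lambda|+|Y-1|)$. So (4.13) and Gronwall's inequality give $|D|+|\Lambda|=O(n^{-1/4})$ on $[0,t_*\wedge\chi]$.

After time $t_*$ we use only that $|1-W|\le2$ before $\chi$, and that $\varphi(t_*)=O(n^{-\alpha/4})$. With probability $1-o(1)$, this gives
$$|D_t|\le O(n^{-\alpha/4})+C\varphi(t)\mathbf 1\{t>t_1\},\qquad|\Lambda_t|\le o(1)+C\gamma\qquad(t\le t_2\wedge\chi).\tag{4.14}$$
On this event, since $\gamma$ is small, $\chi\le t_2$ is possible only if $Y_\chi\ge2$.

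*Step 3: a fluctuation at the bottom of the first ramp.*

We have $\int_0^{t_2}dt/(n\varphi)\le10/\kappa+o(1)$. So the event $E_1=\{\chi>t_1,\ |Y_{t_1}-1|\le1/20\}$ has probability at least $1-C/\kappa-o(1)$.

On $E_1$, we have $W_{t_1}\in[0.85,1.17]$, and there are at most $4\kappa$ free infectious half-edges. Each recovery lowers $\Phi/\varphi(t_1+1)$ by at most $2/\kappa$. We can therefore select, at time $t_1$, a set of owners of these half-edges whose recovery would give $W_{t_1+1}\in[0.24,0.26]$.

Let $E_2$ be the event that, during $(t_1,t_1+1]$, no half-edge fires and exactly the selected owners recover. On $E_1$ we have $\mathbb P(E_2\mid\mathcal F_{t_1})\ge c_\kappa>0$, where $c_\kappa$ depends only on $\kappa$. Define a probability measure $\mathbb Q$ by
$$\frac{d\mathbb Q}{d\mathbb P}=\mathbf 1_{E_1^c}+\frac{\mathbf 1_{E_1\cap E_2}}{\mathbb P(E_2\mid\mathcal F_{t_1})}\le\frac1{c_\kappa}.$$
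Events of $\mathbb P$-probability $o(1)$ have $\mathbb Q$-probability $o(1)$, and the dynamics after time $t_1+1$ are unchanged. The law of the graph is also unchanged, because no pairing occurs on $E_2$ and the remaining matching is always conditionally uniform.

On $E_1\cap E_2$, the ratio $W$ is nonincreasing on $[t_1,t_1+1]$. By Doob's inequality, $Y$ stopped at $\chi$ then moves by at most $1/20$ on $[t_1+1,t_2]$, except with probability $C/\kappa$. Fix $\kappa$ large. With $\mathbb Q$-probability at least $0.99-o(1)$, (4.13) and (4.14) give $\chi>t_2$ and
$$\tfrac18\le W\le\tfrac25\ \text{ on }[t_1+1,t_2],\qquad D_{t_2}\ge\tfrac35\int_{t_1+1}^{t_2}\varphi-o(1)\ge2.4\gamma-o(1).\tag{4.15}$$
Thus the finite epidemic has a smaller wave than the ODEs predict, and retains more susceptible vertices.

*Step 4: the surplus causes a large wave.*

Work on the event (4.15). On $[t_2,t_4\wedge\zeta]$, both $1/\varphi$ and $|\Lambda|$ are bounded independently of $n$. By (4.12), outside an event of probability $o(1)$,
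$$W_t=(1+o(1))\,W_{t_2}\,e^{\Lambda_t-\Lambda_{t_2}}$$
uniformly on this interval. Suppose, for a contradiction, that $D\ge-1/20$ throughout it. Then $\zeta>t_4$.

By (4.13) and (4.14), $D\le16\gamma$ on $[t_2,t_4]$, so $W_t\le\frac12e^{33\gamma(t-t_2)}$. On $[t_2,t_3]$ we also have $\varphi(t)\le2\gamma e^{-(t-t_2)/4}$. For small $\gamma$, it follows that $\int_{t_2}^{t_3}\varphi(W-1)^+\le\gamma/2$. Hence $D\ge3\gamma/2$ on $[t_2,t_3]$.

On $[t_3,t_4]$, our supposition gives $\dot\Lambda\ge-1/8$. Since $\Phi_{t_4}\le1$, this implies $\Phi_t\le2e^{-(t_4-t)/8}$ there. Choose $\ell_0=\ell_0(\gamma)$ with $16e^{-\ell_0/8}\le\gamma/4$, and take $\ell>\ell_0$. By (4.13), $D\ge\gamma$, and hence $\dot\Lambda\ge\gamma$, on $[t_2,t_4-\ell_0]$. Therefore
$$\Phi_{t_4-\ell_0}\ge\tfrac19\,\gamma\,e^{-\ell_0/4}\,e^{\gamma(2\ell-\ell_0)} .$$
This exceeds $1$ if $\ell$ is large, which is a contradiction.

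So at some time $t\in[t_2,t_4\wedge\zeta]$ we have $\Theta_t<x(t)-1/20\le x(\infty)-1/40$. By (4.1) and (4.2), for large $n$, the bound
$$s^G(t_4)\le s_0\big(x(\infty)-\tfrac1{40}\big)^3+o(1)\le s(\infty)-\tfrac1{20}$$
holds with $\mathbb Q$-probability at least $0.98$.

The graph is simple with probability tending to $e^{-2}>0.13$ [6], under both $\mathbb P$ and $\mathbb Q$. The two events thus occur together with $\mathbb Q$-probability at least $1/10$, and with $\mathbb P$-probability at least $c_\kappa/10$. This bound does not depend on the stage. Choosing each $n_k$ large enough and conditioning on simplicity proves the theorem. ∎

## 5. Proof of the Locality Property

Define a two-color process $Z^r$ on $B_r(v)$ from the same marks and arrows. Every vertex at distance exactly $r$ from $v$ starts *red* and in its type, whether or not it is a seed. The other seeds start *blue*. An infected vertex takes the color of its infector. Red vertices ignore their recovery marks, and all other rules are unchanged.

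**Lemma 5.1.** *Let $Z$ be an open evolution of $B_r(v)$, or the restriction of $Z^{r+1}$ to $B_r(v)$. At all times:*

*(a) a vertex that is susceptible in $Z^r$ is susceptible in $Z$;*

*(b) a vertex that is blue in $Z^r$ has the same state in $Z$, and is blue there if $Z$ comes from $Z^{r+1}$;*

*(c) a vertex that is red and exposed in $Z^r$ is susceptible or exposed in $Z$.*

*Proof.* The statements hold at time $0$, and there are finitely many updates in a bounded time interval. Progression and recovery marks preserve them. So does any infection in $Z$ of a vertex that is already red in $Z^r$, which includes every infection from outside the ball.

It remains to consider an arrow from $z$ to a vertex $z'$ that is susceptible in $Z^r$, and hence in $Z$. If $z$ is not infectious in $Z^r$, then by (a)–(c) it is not infectious in $Z$, and nothing happens. If $z$ is blue and infectious, then $z'$ is infected in both processes, and (b) holds for it. If $z$ is red and infectious, then $z'$ becomes red, and (c) holds for it. ∎

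*Proof of Proposition 4.1.* Let $\mathcal R_r$ be the event that $v$ is red in $Z^r$ at time $T$. By Lemma 5.1, outside $\mathcal R_r$ all open evolutions give $v$ the same trajectory on $[0,T]$. The lemma also gives $\mathcal R_{r+1}\subset\mathcal R_r$. It thus suffices to prove that
$$\mathbb P(\mathcal R_{r+1})\le(1-p_T)\,\mathbb P(\mathcal R_r).\tag{5.1}$$

On $\mathcal R_r$, let $z_0,\dots,z_k=v$ be the chain of infectors leading to $v$ in $Z^r$. Here $z_0$ is at distance $r$ from $v$, and the infection times satisfy $0=t_0<\dots<t_k\le T$. Let $F$ be the event that $z_0$ is a seed and that, for each $j<k$, the vertex $z_j$ has no recovery mark in $(t_j,t_{j+1}]$.

Fix a vertex set $R$, and consider the event that $R$ is the red set at time $T$. Neither this event nor, on it, the path of $Z^r$ on $[0,T]$ (including the identity of infectors) changes if we alter the recovery marks of $R$ or the seed indicators at distance $r$. Given that path, these variables therefore keep their original law. Hence, on $\mathcal R_r$, the conditional probability of $F$ is
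$$(1-s_0)\prod_{j<k}\exp\Big(-\int_{t_j}^{t_{j+1}}\rho\Big)=(1-s_0)\exp\Big(-\int_0^{t_k}\rho\Big)\ge p_T .$$

On $F$, we claim that each $z_j$ becomes blue in $Z^{r+1}$ at time $t_j$. This holds for $j=0$, because $z_0$ is a seed at distance less than $r+1$. Suppose that it holds for some $j<k$. Then $z_j$ becomes infectious at the same time as in $Z^r$, and it has not recovered by time $t_{j+1}$. By Lemma 5.1(a), $z_{j+1}$ is susceptible just before $t_{j+1}$. The same arrow thus infects it, and it becomes blue.

So $v$ is blue in $Z^{r+1}$ on $\mathcal R_r\cap F$. This proves (5.1). ∎

## Appendix A. Two Lemmas on the Limit Equations

The first lemma avoids the Lipschitz constant of $h$, which may be infinite, by comparing the times at which two solutions cross each level.

**Lemma A.1.** *Let Assumption 1 hold, let $i_0>0$, and let $T'\le T<\infty$. Suppose that $L:[0,T']\to[0,1]$ is nonincreasing and right-continuous, that $\Phi$ is bounded and measurable, and that $(L,\Phi)$ satisfies (2.2) up to errors of size at most $\eta$. Then, for $t\le T'$,*
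$$|L_t-x(t)|\le C\eta,\qquad|\Phi_t-\varphi(t)|\le C\eta+|h(L_t)-h(x(t))| ,$$
*where $C$ depends only on $T$, the rates and the initial law.*

*Proof.* Put $\Xi(t)=\int_0^t|h(L)-h(x)|$. Gronwall's inequality for the linear equation gives
$$|\Phi_t-\varphi(t)|\le|h(L_t)-h(x(t))|+C\eta+C\,\Xi(t),\qquad|L_t-x(t)|\le C\eta+C\,\Xi(t).\tag{A.1}$$
It suffices to prove that $\Xi(T')\le C\eta$, and we may assume that $\eta$ is small.

The input $s_0(1-h(L))u$ is nonnegative and nondecreasing. Variation of constants therefore gives
$$\Phi_I(t)\ge i_0e^{-\int_0^t(\beta+\rho)}-C\eta\ge c .$$
So on any interval of length $l$, both $L$ and $x$ decrease by at least $cl-2\eta$.

For $z\in[0,1]$, let $t_L(z)=T'\wedge\inf\{t:L_t\le z\}$, and define $t_x(z)$ likewise. Put $\Delta(z)=|t_L(z)-t_x(z)|$. For a fixed $z$, let $t=t_L(z)\wedge t_x(z)$. Before time $t$ both functions exceed $z$, so Fubini's theorem gives $\Xi(t)\le\int_z^1\Delta\,dh$.

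If $t<T'$, one of the two functions is at most $z$ at time $t$. The other reaches $z$ within a further time $(|L_t-x(t)|+2\eta)/c$, unless $T'$ comes first. By (A.1),
$$\Delta(z)\le C\eta+C\int_z^1\Delta\,dh .$$
The measure $dh$ has no atoms and has mass at most $1$, so Gronwall's inequality gives $\Delta\le C\eta$. Finally, $\Xi(T')=\int_0^1\Delta\,dh\le C\eta$. ∎

**Lemma A.2.** *Suppose that the rates satisfy Assumption 1 and are periodic with a common period. There is $\mu_c>0$ such that $\dot{\mathbf w}=-A_t[\mu_c]^\top\mathbf w$ has a periodic solution with positive coordinates. For $0\le\mu<\mu_c$, the propagator of $A_t[\mu]$ from $t'$ to $t$ has norm at most $C_\mu e^{-c_\mu(t-t')}$, with $c_\mu>0$.*

*Proof.* For $\mu>0$, the propagator over one period has positive entries. They are continuous and strictly increasing in $\mu$, and tend to infinity with $\mu$. At $\mu=0$, its spectral radius is less than $1$. By the Perron–Frobenius theorem, the spectral radius equals $1$ at a unique value $\mu_c$, and is less than $1$ for smaller $\mu$. This gives the exponential decay. Propagating a positive left eigenvector at $\mu_c$ backwards over one period gives $\mathbf w$. ∎

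## References

1. Y. Alimohammadi, C. Borgs, R. van der Hofstad and A. Saberi, *Epidemic forecasting on networks: bridging local samples with global outcomes*, Operations Research, doi:10.1287/opre.2023.0524.
2. N. Bacaër and S. Guernaoui, *The epidemic threshold of vector-borne diseases with seasonality*, J. Math. Biol. 53 (2006).
3. F. Ball, *Central limit theorems for SIR epidemics and percolation on configuration model random graphs*, arXiv:1812.03105.
4. F. Ball, T. Britton, K. Y. Leung and D. Sirl, *A stochastic SIR network epidemic model with preventive dropping of edges*, J. Math. Biol. 78 (2019).
5. J. van den Berg, *A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet*, Comm. Math. Phys. 152 (1993).
6. B. Bollobás, *A probabilistic proof of an asymptotic formula for the number of labelled regular graphs*, European J. Combin. 1 (1980).
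7. J. Cocomello, M. Davydov and K. Ramanan, *Tractable description of hydrodynamic limits of a class of interacting jump processes on sparse graphs*, arXiv:2502.05156.
8. J. Cocomello and K. Ramanan, *Exact description of limiting SIR and SEIR dynamics on locally tree-like graphs*, arXiv:2309.08829 (version of September 2023).
9. L. Decreusefond, J.-S. Dhersin, P. Moyal and V. C. Tran, *Large graph limit for an SIR process in random network with heterogeneous connectivity*, Ann. Appl. Probab. 22 (2012).
10. A. Ganguly and K. Ramanan, *Hydrodynamic limits of non-Markovian interacting particle systems on sparse graphs*, arXiv:2205.01587.
11. R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2, Cambridge University Press, 2024.
12. S. Janson, *The probability that a random multigraph is simple*, Combin. Probab. Comput. 18 (2009).
13. S. Janson, M. Luczak and P. Windridge, *Law of large numbers for the SIR epidemic on a random graph with given degrees*, Random Structures Algorithms 45 (2014).
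14. B. Karrer and M. E. J. Newman, *Message passing approach for general epidemic models*, Phys. Rev. E 82 (2010).
15. W. R. KhudaBukhsh, C. Woroszylo, G. A. Rempała and H. Koeppl, *Functional central limit theorem for susceptible-infected process on configuration model graphs*, arXiv:1703.06328.
16. M. Milewska, R. van der Hofstad and B. Zwart, *SIR on locally converging dynamic random graphs*, arXiv:2501.09623.
17. J. C. Miller, *A note on a paper by Erik Volz: SIR dynamics in random networks*, J. Math. Biol. 62 (2011).
18. T. Sellke, *On the asymptotic distribution of the size of a stochastic epidemic*, J. Appl. Probab. 20 (1983).
19. E. Volz, *SIR dynamics in random networks with heterogeneous connectivity*, J. Math. Biol. 56 (2008).
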